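\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\tv}{{\tilde v}}
\newcommand{\BK}{\Box_{\mathbf K}}
\newcommand{\e}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The Glassey conjecture on Kerr black hole backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider wave equations with nonlinearities of the form $|\partial u|^p$ on Kerr space-times in the full subextremal range. Our main result is that the critical power for small data global existence is $p=2$, as predicted by the Glassey conjecture. At the critical power we determine the lifespan, and we show that the exact threshold is a Dini condition on the nonlinearity. The proof rests on a local energy estimate with a logarithmic loss at the trapped set, of the kind used in \cite{MMTT} and \cite{To} to prove Strichartz estimates.
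\end{abstract}

\maketitle

\section{Introduction}

Semilinear equations with small data are the simplest test of whether waves on a black hole decay well enough to control nonlinear effects. On Kerr backgrounds, global existence is known for $|u|^p$ above the Strauss exponent when the angular momentum is small \cite{LMSTW}. It is also known for smooth nonlinearities which satisfy the null condition \cite{Luk}, \cite{DHRT1}, \cite{DHRT2}, \cite{H}. For $|\partial u|^p$, the Glassey conjecture predicts that the critical power in three space dimensions is $2$. To our knowledge only the blow-up half of this statement has been proved on a black hole, and only for the Schwarzschild metric. The purpose of this paper is to prove both halves on every subextremal Kerr space-time.

In Boyer-Lindquist coordinates $(t,r,\theta,\phi)$ the Kerr metric is
\[
ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2
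+\frac{\sin^2\theta}{\rho^2}\bigl((r^2+a^2)d\phi-a\,dt\bigr)^2,
\]
where
\[
\Delta=r^2-2Mr+a^2,\qquad \rho^2=r^2+a^2\cos^2\theta .
\]
We assume throughout that $|a|<M$, so that $\Delta$ has two distinct roots $r_\pm=M\pm\sqrt{M^2-a^2}$. The d'Alembertian $\BK$ is given by
\begin{equation}\label{box}
\begin{split}
\rho^2\BK={}&\partial_r\Delta\partial_r-\frac1\Delta\bigl((r^2+a^2)\partial_t+a\partial_\phi\bigr)^2\\
&+\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\Bigl(a\sin\theta\,\partial_t+\frac1{\sin\theta}\partial_\phi\Bigr)^2 .
\end{split}
\end{equation}

To cross the event horizon $r=r_+$, take a cutoff $0\le\chi_H(r)\le1$ which equals $1$ for $r\le 3M$ and vanishes for $r\ge4M$. Define $\tv$ and $\tilde\phi$ by
\[
d\tv=dt+\chi_H\frac{2Mr}{\Delta}dr,\qquad d\tilde\phi=d\phi+\chi_H\frac a\Delta dr,
\]
with $(\tv,\tilde\phi)=(t,\phi)$ for $r\ge4M$. In the new coordinates the metric is smooth for $r>r_-$ and the level sets of $\tv$ are space-like. Moreover $\partial_\tv=\partial_t$, and $\tv\le t$ for $r>r_+$. We write $x=r\omega\in\R^3$, where $\omega=(\theta,\tilde\phi)\in\S^2$, and $\partial=(\partial_\tv,\nabla_x)$.

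Fix $r_-<r_e<r_+$. We study the Cauchy problem
\begin{equation}\label{nlw}
-\BK u=F(\tv,x,\partial u),\qquad u|_{\tv=0}=u_0,\quad \partial_\tv u|_{\tv=0}=u_1
\end{equation}
in $\M=\{\tv\ge0,\ r\ge r_e\}$. The boundary $r=r_e$ is space-like and waves exit through it, so no condition is imposed there.

Let $Z$ be the collection of vector fields $\partial_\tv$, $\partial_{x_i}$, $x_i\partial_{x_j}-x_j\partial_{x_i}$, and let $Z_x$ consist of the spatial ones. We write $Z^{\le k}u$ for the collection of all $Z^\alpha u$ with $|\alpha|\le k$, and similarly $\partial^{\le k}u$. The size of the data is measured by
\[
\|(u_0,u_1)\|_{\mathcal D}=\|Z_x^{\le2}u_0\|_{H^1(r\ge r_e)}+\|Z_x^{\le2}u_1\|_{L^2(r\ge r_e)} .
\]
With $A_0=\{r<2\}$ and $A_j=\{2^j\le r<2^{j+1}\}$ for $j\ge1$, viewed as space-time regions, the local energy norm and its dual are
\[
\|u\|_{LE}=\sup_{j\ge0}2^{-\frac j2}\bigl(\|\partial u\|_{L^2(A_j)}+2^{-j}\|u\|_{L^2(A_j)}\bigr),\qquad
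\|f\|_{LE^*}=\sum_{j\ge0}2^{\frac j2}\|f\|_{L^2(A_j)} .
\]

In Minkowski space $\R\times\R^3$ the problem is well understood. Blow-up for $p\le2$ goes back to \cite{J}, with the lifespan bounds in \cite{Zh}. Almost global existence for $p=2$ is due to \cite{JK}. Global existence for $p>2$ was proved in \cite{Si} for radial data and in \cite{HT}, \cite{Tz} in general.

For variable coefficients one uses local energy estimates together with rotations, following \cite{KSS} and \cite{HWY}. In this way Wang proved global existence for $p>2$ on nontrapping asymptotically flat backgrounds \cite{W1} and outside nontrapping obstacles \cite{W2}. The role of a Dini condition at the critical power was identified in \cite{CP}, and the corresponding criterion was proved in \cite{Sh} for exterior domains on which the local energy estimate holds without loss.

With trapped null geodesics these arguments break down. The local energy estimate loses derivatives, and the nonlinearity has none to spare. A Nash-Moser iteration is not available either, since $|z|^p$ is little better than $C^2$ when $p$ is close to $2$. We know of no earlier global result for $2<p<3$, even when $a=0$. Blow-up for a derivative nonlinearity on the Schwarzschild space-time is due to Lai and Zhou; see the account in the introduction of \cite{LZ}.

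We assume that $F$ is $C^2$, and that for some nondecreasing $\mu:[0,\infty)\to[0,\infty)$
\begin{equation}\label{F}
|Z^\alpha\partial_z^\beta F(\tv,x,z)|\le |z|^{2-|\beta|}\mu(|z|),\qquad |\alpha|+|\beta|\le2,\quad |z|\le1 .
\end{equation}
For instance, $F=c_1|\partial_\tv u|^p+c_2|\nabla_xu|^p$ with $p\ge2$ corresponds to $\mu(s)=Cs^{p-2}$. Our main result is the following.

\begin{theorem}\label{exist}
Let $|a|<M$ and assume \eqref{F}. There are $c,C>0$ with the following property. If $\|(u_0,u_1)\|_{\mathcal D}\le\e\le c$, $1\le T\le\infty$ and
\begin{equation}\label{life}
\e\int_1^T\mu\Bigl(\frac{C\e}s\Bigr)\frac{ds}s\le c,
\end{equation}
then \eqref{nlw} has a unique solution in $\M\cap\{\tv<T\}$ such that $\|\partial Z^{\le2}u(\tv)\|_{L^2}$ is bounded on bounded time intervals. In this region
\begin{equation}\label{bounds}
\|\partial u\|_{L^\infty L^2}+\|u\|_{LE}+\|r\,\partial u\|_{L^\infty}\le C\e .
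\end{equation}
In particular, small solutions are global if $\int_0^1\mu(s)s^{-1}ds<\infty$.
\end{theorem}

No decay of the data is required beyond what is contained in the $\mathcal D$ norm, and the proof applies without change to systems. Condition \eqref{life} is optimal up to the constants, as the case $p=2$ of the next theorem shows.

\begin{theorem}\label{blow}
Let $|a|<M$ and $p>1$, and let $\mu:[0,\infty)\to[0,\infty)$ be nondecreasing. Assume that $F$ is continuous, locally Lipschitz in $z$, vanishes at $z=0$, and satisfies
\[
F(\tv,x,\partial u)\ge|\partial_\tv u|^p\mu(|\partial_\tv u|).
\]
Let $\varphi\in C_0^\infty(\{r>4M\})$ be nonnegative and not identically zero. There are $c,C>0$ such that if \eqref{nlw} with data $(0,\e\varphi)$, $\e>0$, has a real $C^1$ solution for $0\le\tv<T$, where $T\ge1$, then
\[
\e^{p-1}\int_1^Ts^{1-p}\mu\Bigl(\frac{c\e}s\Bigr)ds\le C .
\]
\end{theorem}

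Together the two theorems settle the conjecture.

\begin{corollary}
Let $|a|<M$, and consider $-\BK u=|\partial_\tv u|^p$.

a) If $p>2$, then all sufficiently small data in $\mathcal D$ give global solutions.

b) If $p=2$, then small data of size $\e$ have lifespan at least $e^{c/\e}$, and the data $(0,\e\varphi)$ have lifespan at most $e^{C/\e}$.

c) If $1<p<2$, then for small $\e$ the data $(0,\e\varphi)$ have lifespan at most $C\e^{-\frac{p-1}{2-p}}$.
\end{corollary}

Similarly, suppose that $F=|\partial_\tv u|^2\mu(|\partial_\tv u|)$ satisfies \eqref{F} up to a constant. Then all small solutions are global if and only if $\int_0^1\mu(s)s^{-1}ds<\infty$. We do not prove a lower bound for the lifespan when $p<2$.

The idea that we take from \cite{MMTT} and \cite{To} is to upgrade a degenerate local energy estimate, by an ODE analysis near the trapped set, to one which loses only $(\log\nu)^{1/2}$ at frequency $\nu$. In those papers the loss is absorbed by the slack in the nonsharp Strichartz estimates. Here it goes into Gronwall's inequality instead. Near the trapped set the top order term of the differentiated equation has a coefficient of size $|\partial u|$. This is square integrable in time, with norm $O(\e)$, and so the highest norm grows at most by the factor
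\[
\exp(C\e^2\log\nu)=\nu^{C\e^2}.
\]
The exponent $1/2$ is essential at this point, since any larger power of the logarithm would give a bound which is not polynomial in $\nu$. We then regularize the equation in time on the scale $\nu^{-1}$. Consecutive regularized solutions differ by about $\nu^{-1}$ in energy, which is more than enough to compensate for this growth.

Turning a logarithmic loss into a small loss of derivatives is a familiar device from \cite{BC} and \cite{CL}. The use of logarithmically long time cutoffs is borrowed from \cite{BGH}. Small first order terms which respect the symmetries of the Kerr metric were treated by a different method in \cite{HK}. The proof of Theorem \ref{blow} uses the test function method of \cite{ZH}, which was applied to $|u|^p$ on Kerr backgrounds in \cite{LW}.

\section{The local energy estimates}

In this section functions are defined on $\R\times\{r\ge r_e\}$ and sources vanish for $\tv\le0$. A forward solution is one which also vanishes for $\tv\le0$.

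We begin by recalling two known estimates. The first is the degenerate local energy estimate on Kerr, which we need only in bounded regions.

\begin{theorem}[\cite{DRSR}, \cite{DHRT1}]\label{kerr}
Let $|a|<M$. There is a compact interval $J_0\subset(r_+,\infty)$ with the following property. Let $k\le2$ and $R_1<\infty$. Let $f_1$, $f_2$ be supported in $\{r\le R_1\}$, with $f_2=0$ for $r\in J_0$. Then the forward solution of $\BK u=f_1+f_2$ satisfies
\begin{multline}\label{deg}
\sup_\tv\|\partial^{\le k+1}u(\tv)\|_{L^2(r\le R_1)}+\|\partial^{\le k+1}u\|_{L^2(r\le R_1,\ r\notin J_0)}\\
\lesssim\|\partial^{\le k}f_1\|_{L^1L^2}+\|\partial^{\le k}f_2\|_{L^2}.
\end{multline}
\end{theorem}

For $f_2=0$ this is \cite[Theorems 3.1 and 3.2]{DRSR} combined with Duhamel's formula. For the inhomogeneous estimate and its commuted versions see \cite[Section 3 and Appendix D]{DHRT1}, and also \cite{DHRT2}, \cite{MaS}. The extension from $r\ge r_+$ to $r\ge r_e$ follows from the red shift estimate and the energy estimate with $r$ as a time function.

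The second estimate concerns the far region. For a large dyadic $R$ let
\[
\Box_\infty=\Box+\chi(r/R)(\BK-\Box),
\]
where $\Box$ is the flat d'Alembertian, $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,\infty)$. This is a long range perturbation of $\Box$ of size $O(R^{-1})$. By \cite{MeS}, \cite{MT1}, \cite{MT2}, forward solutions on $\R\times\R^3$ satisfy the case $k=0$ of
\begin{equation}\label{far}
\|\partial Z^{\le k}u\|_{L^\infty L^2}+\|Z^{\le k}u\|_{LE}\lesssim\|Z^{\le k}\Box_\infty u\|_{L^1L^2+LE^*},\qquad k\le2 .
\end{equation}
The cases $k=1,2$ follow by commutation. Indeed, the Kerr metric is spherically symmetric up to $O(r^{-2})$ terms. Hence $[\Box_\infty,Z]$ and $[[\Box_\infty,Z],Z]$ have the form $O(r^{-2})\partial^2+O(r^{-2})\partial$, with coefficients supported in $r\ge R/4$. Their contribution in $LE^*$ is $O(R^{-1})$ times the left side of \eqref{far}, and can be absorbed.

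We enlarge $J_0$ so that it contains every $r>r_+$ for which
\begin{equation}\label{trap}
|2r\Delta-(r-M)\rho^2|\le2|a|r\sqrt\Delta\quad\text{for some }\theta .
\end{equation}
This is possible because \eqref{trap} fails for $r$ near $r_+$ and for large $r$. We then fix compact intervals $J_0\subset J_1\subset J\subset(r_+,\infty)$, each contained in the interior of the next, and fix $R\ge4$ so large that $J\subset\{r<R/2\}$ and \eqref{far} holds.

We can now define our norms. Let $I_n=[n-1,n]$ and
\[
e^k_n[u]=\sup_{\tv\in I_n}\|\partial Z^{\le k}u(\tv)\|_{L^2(r\le2R)} .
\]
For $\nu=2^L$, $L=1,2,\dots$, set
\[
\|u\|_{X^k_\nu}=\|\partial Z^{\le k}u\|_{L^\infty L^2}+\|Z^{\le k}u\|_{LE(r\ge R)}+L^{-\frac12}\|e^k_n[u]\|_{\ell^2_n},
\]
\[
\|f\|_{N^k}=\inf\Bigl(\sum_n\|Z^{\le k}f_1\|_{L^2(\tv\in I_n)}+\|Z^{\le k}f_2\|_{LE^*}\Bigr),
\]
where the infimum is over all decompositions $f=f_1+f_2$ with $f_2$ supported in $\{r\ge R\}$. The same norms over $\{\tv\le n\}$ are denoted by $X^k_\nu(n)$ and $N^k(n)$. For $\eta\in C_0^\infty((0,1))$ we write $\eta_\nu(\tv)=\nu\eta(\nu\tv)$, and $*$ is convolution in $\tv$.

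Theorem \ref{kerr} can be improved as follows.

\begin{theorem}\label{log}
Let $k\le2$ and $\eta\in C_0^\infty((0,1))$. The forward solution of $\BK u=\eta_\nu*f$ satisfies
\begin{equation}\label{logest}
\|u\|_{X^k_\nu(n)}\lesssim\|f\|_{N^k(n)},
\end{equation}
uniformly in $\nu$ and in the positive integer $n$.
\end{theorem}

The main step is an estimate near the trapped set. It is a version of the bounds in \cite{MMTT} and \cite{To} which is valid for all $|a|<M$; see \cite{WZ} and \cite{Dy} for related resolvent estimates. The different powers of $L$ on the right are important for us, so we give a complete proof.

\begin{proposition}\label{near}
Let $v\in H^1$ have compact support in $\R\times J\times\S^2$. Suppose that $\BK v=g_1+g_2$, where $g_1,g_2\in L^2$ and $g_1=0$ for $r\in J_1$. Then
\[
\|\partial^{\le1}(\eta_\nu*v)\|_{L^2}\lesssim L^{\frac12}\|g_1\|_{L^2}+L\|g_2\|_{L^2}.
\]
\end{proposition}

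\begin{proof}
The norms involved are equivalent in Boyer-Lindquist coordinates, and the convolution is the same, so we may use \eqref{box}. Take the Fourier transform in $t$ and $\phi$, with dual variables $\tau$ and $m$. Then expand in eigenfunctions of the angular operator
\[
-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\Bigl(a\tau\sin\theta+\frac m{\sin\theta}\Bigr)^2 .
\]
Its eigenvalues $\K$ satisfy
\begin{equation}\label{adm}
\K\ge\min_\theta\,(m+a\tau\sin^2\theta)^2 .
\end{equation}
Set $\lambda^2=\tau^2+\K$, so that $|m|\lesssim\lambda$. In the variable $s$ defined by $ds=dr/\Delta$, each coefficient $w$ of $v$ solves
\begin{equation}\label{ode}
w''+\lambda^2q\,w=g,\qquad \lambda^2q=\A^2-\Delta\K,\qquad \A=(r^2+a^2)\tau+am .
\end{equation}
Here $g=h_1+h_2$, where $h_i$ is the corresponding coefficient of $\Delta\rho^2g_i$. We will prove that
\begin{equation}\label{odeest}
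\|w'\|_{L^2}+(1+\lambda)\|w\|_{L^2}\lesssim\ell^{\frac12}\|h_1\|_{L^2}+\ell\|h_2\|_{L^2},\qquad \ell=\log(2+|\tau|).
\end{equation}
This suffices by Plancherel's theorem. Indeed, the quadratic form of the angular operator controls $\|\nabla_\omega\cdot\|^2_{L^2}$ up to $O(\tau^2)\|\cdot\|^2_{L^2}$, and $|\hat\eta(\tau/\nu)|\,\ell^\sigma\lesssim L^\sigma$ for $\sigma=\frac12,1$.

As a function of $r$, the potential $q$ belongs to a compact family of polynomials. The family is parametrized by the triples $(\tau,m,\K)$ with $\tau^2+\K=1$ which satisfy \eqref{adm}. We describe the zeros in $(r_+,\infty)$ of a member $q_0$ of this family.

If $\tau=0$, then $q_0=a^2m^2-\Delta$ is strictly decreasing. If $\tau\ne0$, then $q_0$ is a quartic with positive leading coefficient and no cubic term. Its roots add up to zero, so at most three of them lie in $[r_+,\infty)$. Since $q_0(r_+)\ge0$, at most two lie in $(r_+,\infty)$, counted with multiplicity. Hence one of the following holds:
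\begin{enumerate}
\item[(S)] All zeros of $q_0$ in $J$ are simple, and each component of $\{q_0\ge0\}\cap J$ contains at most one of them.
\item[(D)] $\tau\ne0$, and $q_0$ has one double zero, at which $q_0''>0$, and is positive elsewhere in $(r_+,\infty)$.
\end{enumerate}
In case (D) the zero lies in $J_0$. Indeed, at a double zero $\A^2=\Delta\K$ and $2r\tau\A=(r-M)\K$, while \eqref{adm} gives $|\A-\rho^2\tau|\le|a|\sqrt\K$ for some $\theta$. These relations exclude $\K=0$, and eliminating $\A$ and $\tau$ gives \eqref{trap}.

By compactness it is enough to prove \eqref{odeest} for bounded $\lambda$, and for large $\lambda$ with $q$ in a small neighborhood of a given $q_0$. We use the following identity. For real functions $\alpha,\beta$ let
\[
\E=\alpha\bigl(|w'|^2+\lambda^2q|w|^2\bigr)+(\beta-\alpha')\Re(w'\bar w).
\]
Then \eqref{ode} implies
\begin{equation}\label{id}
\begin{split}
\E'={}&\beta|w'|^2+\lambda^2(2\alpha'q+\alpha q'-\beta q)|w|^2\\
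&+(\beta-\alpha')'\Re(w'\bar w)+\Re\bigl(g\,(2\alpha\bar w'+(\beta-\alpha')\bar w)\bigr).
\end{split}
\end{equation}

{\bf Case 1:} $\lambda\lesssim1$. The coefficients of \eqref{ode} are bounded and $w$ has zero Cauchy data at an endpoint. Gronwall's inequality gives
\begin{equation}\label{easy}
\|w'\|_{L^2}+(1+\lambda)\|w\|_{L^2}\lesssim\|g\|_{L^2}.
\end{equation}

{\bf Case 2:} $\lambda\gg1$ and $q_0$ satisfies (S). Let $B$ be a large constant. On a component of $\{q_0\ge0\}$ which contains a zero with $q_0'>0$ set $\alpha=e^{Bs}$, and on the other components set $\alpha=-e^{-Bs}$. Extend $\alpha$ smoothly to the whole interval. Then $2\alpha'q_0+\alpha q_0'>0$ on $\{q_0\ge0\}$.

We can therefore choose a smooth $\beta>0$, small on $\{q_0\ge0\}$ and large where $q_0$ is bounded away from zero and negative, such that
\[
2\alpha'q_0+\alpha q_0'-\beta q_0>0
\]
everywhere. This inequality persists for $q$ close to $q_0$ in $C^1$. Integrating \eqref{id}, we obtain
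\[
\|w'\|_{L^2}^2+\lambda^2\|w\|_{L^2}^2\lesssim\|w'\|_{L^2}\|w\|_{L^2}+\|g\|_{L^2}\bigl(\|w'\|_{L^2}+\|w\|_{L^2}\bigr),
\]
and \eqref{easy} follows for large $\lambda$. Note that only property (S) was used.

{\bf Case 3:} $\lambda\gg1$ and $q_0$ satisfies (D). Now $\lambda\approx|\tau|$. We place the origin $s=0$ at the minimum of $q$, and set
\[
\kappa=\max\bigl(|q(0)|^{\frac12},\lambda^{-\frac12}\bigr)\ll1 .
\]
Then $q-q(0)\approx s^2$ and $|q'|\lesssim|s|$, and $h_1$ vanishes in a fixed neighborhood of $s=0$. Let $C_0$ be a large constant.

In the region $|s|\ge C_0\kappa$ we have $q\approx s^2$ and $\lambda s^2\ge C_0^2$. There we take $\alpha=q^{-1/2}$ and $\beta=0$, so that
\[
2\alpha'q+\alpha q'=0,\qquad |\alpha'|\lesssim|s|^{-2},\qquad|\alpha''|\lesssim|s|^{-3}.
\]
It follows that $\E\approx|s|^{-1}|w'|^2+\lambda^2|s||w|^2$, and \eqref{id} gives
\[
|\E'|\lesssim\lambda^{-1}|s|^{-3}\E+|s|^{-\frac12}|g|\,\E^{\frac12}.
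\]
The integral of $\lambda^{-1}|s|^{-3}$ over this region is bounded. Applying Gronwall's inequality from both endpoints, we get
\begin{equation}\label{wkb}
|s|^{-\frac12}|w'|+\lambda|s|^{\frac12}|w|\lesssim G:=\|h_1\|_{L^2}+\ell^{\frac12}\|h_2\|_{L^2},\qquad|s|\ge C_0\kappa .
\end{equation}
Here we used the Cauchy-Schwarz inequality and $\int_{|s|\ge\kappa}|s|^{-1}ds\lesssim\ell$. Squaring and integrating \eqref{wkb}, we see that the contribution of this region to the left side of \eqref{odeest} is $O(\ell^{1/2}G)$, as required.

In the remaining region we rescale. The function $\tilde w(y)=w(\kappa y)$ solves
\[
\tilde w''+\tilde\lambda^2\tilde q\,\tilde w=\kappa^2g(\kappa y),\qquad\tilde\lambda=\lambda\kappa^2\ge1,\qquad\tilde q(y)=\kappa^{-2}q(\kappa y).
\]
On $|y|\le2C_0$ there are two possibilities. Either $\tilde\lambda=1$ and $\tilde q$ is bounded, or $\tilde q$ is close in $C^1$ to one of the functions $c_0y^2\pm1$, where $2c_0$ is the second derivative of $q_0$ at its zero. These two functions satisfy (S). In either case, Cases 1 and 2 show that \eqref{easy} holds for the rescaled equation.

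We apply it to $\tilde w$ times a cutoff which equals $1$ for $|y|\le C_0$ and is supported in $|y|<2C_0$. By \eqref{wkb} we have $|\tilde w'|+|\tilde w|\lesssim\kappa^{3/2}G$ where the cutoff varies. Also $\|\kappa^2g(\kappa y)\|_{L^2}\lesssim\kappa^{3/2}G$. Hence
\[
\|\tilde w'\|_{L^2(|y|\le C_0)}+\tilde\lambda\|\tilde w\|_{L^2(|y|\le C_0)}\lesssim\kappa^{\frac32}G .
\]
Scaling back gives $\|w'\|_{L^2}+\lambda\|w\|_{L^2}\lesssim G$ on $|s|\le C_0\kappa$. This proves \eqref{odeest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
The solution for $\tv\le n$ depends only on $f$ for $\tv\le n$. We can extend $f$ past $\tv=n$ by a higher order reflection and a cutoff. Hence it suffices to prove the estimate globally in time. Let $f=f_1+f_2$ be a decomposition as in the definition of $N^k$, with the sum of the two norms equal to $1$. Let $U$ be the forward solution of $\BK U=f$, so that $u=\eta_\nu*U$.

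\smallskip
{\bf Step 1: The bounds without loss.} Let $\chi_1(r)$ vanish for $r\le R/2$ and equal $1$ for $r\ge R$, and let $\chi_2(r)=\chi_1(r/2)$. Write $U=\chi_1V+W$, where $V$ and $W$ are the forward solutions of
\[
\Box_\infty V=\chi_2f_1+f_2,\qquad \BK W=(1-\chi_2)f_1-[\BK,\chi_1]V .
\]
We estimate $V$ by \eqref{far}. Then $[\BK,\chi_1]V$ is supported in $\{R/2\le r\le R\}$ and has $k$ derivatives in $L^2$. Hence Theorem \ref{kerr} applies to $W$, with $R_1=4R$. Finally, we apply \eqref{far} to $\chi_2W$, which solves
\[
\Box_\infty(\chi_2W)=\chi_2(1-\chi_2)f_1+[\BK,\chi_2]W .
\]
Altogether,
\begin{equation}\label{noloss}
\|\partial Z^{\le k}U\|_{L^\infty L^2}+\|Z^{\le k}U\|_{LE(r\notin J_0)}\lesssim1 .
\end{equation}
The same bound holds for $u$.

\smallskip
{\bf Step 2: The trapped region.} We claim that
\begin{equation}\label{inJ}
\sum_{i+j\le k}\|\partial^{\le1}\partial_t^i\partial_\phi^ju\|_{L^2(r\in J_1)}\lesssim L^{\frac12}.
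\end{equation}
For $r\in J$ we have $U=W$. We split $W$ into the solution generated by $[\BK,\chi_1]V$ and the solutions generated by the pieces of $(1-\chi_2)f_1$ under a partition of unity in $\tv$ on the unit scale. The norms of these pieces are summable.

The fields $\partial_t$ and $\partial_\phi$ commute with $\BK$. After a translation in time, it is therefore enough to consider a function $\psi$ with the following three properties:
\begin{enumerate}
\item[(i)] $\psi=0$ for $\tv\le-2$;
\item[(ii)] $\BK\psi=0$ in $\{\tv\ge0,\ r\in J\}$;
\item[(iii)] the left side of \eqref{deg}, with $k=0$ and $u=\psi$, is at most $1$.
\end{enumerate}
We must show that $\|\partial^{\le1}(\eta_\nu*\psi)\|_{L^2(r\in J_1)}\lesssim L^{1/2}$.

Let $\chi_3(r)$ be supported in $J$ and equal to $1$ on $J_1$. For $T'>L$ let $\zeta(\tv)$ be supported in $[0,T'+L]$ and equal to $1$ on $[L,T']$, with $|\zeta'|+|\zeta''|\lesssim L^{-1}$. Then
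\[
\BK(\zeta\chi_3\psi)=\zeta[\BK,\chi_3]\psi+[\BK,\zeta]\chi_3\psi=:g_1+g_2 .
\]
The term $g_1$ vanishes on $J_1$, and $\|g_1\|_{L^2}\lesssim1$ by the second bound in (iii). The term $g_2$ is supported in two time intervals of length $L$, so $\|g_2\|_{L^2}\lesssim L^{-1/2}$ by the first bound in (iii). Proposition \ref{near} gives
\[
\|\partial^{\le1}(\eta_\nu*(\zeta\chi_3\psi))\|_{L^2}\lesssim L^{\frac12},
\]
uniformly in $T'$. The time interval $[-2,L]$ contributes $O(L^{1/2})$, again by the first bound in (iii). Letting $T'\to\infty$ proves \eqref{inJ}.

\smallskip
{\bf Step 3: The remaining derivatives.} By \eqref{box}, $\rho^2\BK$ is the sum of $\partial_r\Delta\partial_r+\Delta_{\S^2}$, which is elliptic in $(r,\omega)$ for $r\in J$, and a second order operator in $\partial_t$, $\partial_\phi$. Moreover $\|\partial^{\le k}f\|_{L^2(r\le4R)}\lesssim1$. Interior elliptic regularity, \eqref{inJ} and \eqref{noloss} therefore give
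\[
\|\partial^{\le k+1}u\|_{L^2(r\le4R)}\lesssim L^{\frac12}.
\]
The energy estimate on a unit time interval bounds $e^k_n[u]$ by the $L^2$ norms of $\partial^{\le k+1}u$ and $\partial^{\le k}\BK u$ over $[n-2,n]\times\{r\le4R\}$. Summing the squares over $n$, we obtain $\|e^k_n[u]\|_{\ell^2}\lesssim L^{1/2}$.
\end{proof}

\section{The existence theorem}

In this section we prove Theorem \ref{exist}. We first record the form of Gronwall's inequality which turns the logarithmic loss into a small power.

\begin{lemma}\label{gron}
Let $A,D,L>0$, let $b_n,e_n\ge0$ for $1\le n\le T$, and set $S_n=D+\sum_{1\le i\le n}b_ie_i$. Suppose that for all $1\le n\le T$
\[
Ab_n\le\frac12,\qquad e_n\le AS_n,\qquad\sum_{1\le i\le n}e_i^2\le A^2LS_n^2 .
\]
Then $S_n\le2S_{n-1}$, and
\[
S_T\le4\cdot2^{8A^2L\|b\|_{\ell^2}^2}D .
\]
\end{lemma}

\begin{proof}
The first claim follows from $S_n-S_{n-1}=b_ne_n\le S_n/2$. Let $n_0=0$, and for $j\ge1$ let $n_j$ be the first index, if there is one, for which $S_{n_j}\ge4^jD$. Then $S_{n_j}\le2\cdot4^jD$. Hence, whenever $n_{j+1}$ exists,
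\[
\frac12S_{n_{j+1}}\le S_{n_{j+1}}-S_{n_j}\le\Bigl(\sum_{n_j<i\le n_{j+1}}b_i^2\Bigr)^{\frac12}AL^{\frac12}S_{n_{j+1}} .
\]
Each such block of indices contributes at least $(4A^2L)^{-1}$ to $\|b\|^2_{\ell^2}$. There are therefore at most $4A^2L\|b\|_{\ell^2}^2$ blocks, and the bound follows.
\end{proof}

From now on $T$ is a positive integer and all norms are taken over $\{\tv\le T\}$. The nonlinearity will be controlled by the norm
\[
\|u\|_Y=\|r\,\partial u\|_{L^\infty}+\|b_n[u]\|_{\ell^2},\qquad b_n[u]=\|\partial u\|_{L^\infty(I_n\times\{r\le2R\})} .
\]
The Gagliardo-Nirenberg inequality $\|g\|_{L^\infty}\lesssim\|g\|_{L^2}^{1/4}\|g\|_{H^2}^{3/4}$ holds on $\{r_e\le r\le2R\}$ and on $[0,1]\times\S^2$. We apply it at fixed time to $\partial u$, on the first set and on the unit shells $\{r_1\le r\le r_1+1\}$. On such a shell the volume element contributes a factor $r_1^{-1}$. Using H\"older's inequality in $n$, we obtain
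\begin{equation}\label{interp}
\|u\|_Y\lesssim L^{\frac12}\|u\|_{X^0_\nu}^{\frac14}\|u\|_{X^2_\nu}^{\frac34}.
\end{equation}

We abbreviate $F(\tv,x,\partial u)$ to $F[u]$.

\begin{lemma}\label{nonlin}
Let $u,u'$ vanish for $\tv\le0$ and satisfy $\|u\|_Y,\|u'\|_Y\le\delta$, with $\delta$ small. Set
\[
\sigma=\delta+\delta\int_1^T\mu\Bigl(\frac\delta s\Bigr)\frac{ds}s .
\]
Then for $n\le T$
\begin{align}
\|F[u]\|_{N^2(n)}&\lesssim\sum_{i\le n}b_i[u]\,e^2_i[u]+\sigma\|u\|_{X^2_\nu(n)},\label{tame}\\
\|F[u]-F[u']\|_{N^0(n)}&\lesssim\sum_{i\le n}(b_i[u]+b_i[u'])\,e^0_i[u-u']+\sigma\|u-u'\|_{X^0_\nu(n)}.\label{lip}
\end{align}
\end{lemma}

\begin{proof}
Let $Q$ be either $I_i\times\{r\le2R\}$ or $I_i\times\{r_1\le r\le r_1+1\}$ with $r_1\ge R$. We identify the latter with $[0,1]^2\times\S^2$. The inequality $\|g\|^2_{W^{1,4}}\lesssim\|g\|_{L^\infty}\|g\|_{H^2}$ then gives, uniformly in $Q$,
\[
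\|Zg\|_{L^4(Q)}^2\lesssim\|g\|_{L^\infty(Q)}\|Z^{\le2}g\|_{L^2(Q)} .
\]
By the chain rule and \eqref{F},
\[
|Z^{\le2}F[u]|\lesssim\mu(|\partial u|)\bigl(|\partial u||Z^{\le2}\partial u|+|Z\partial u|^2\bigr).
\]
Hence, with $b_Q=\|\partial u\|_{L^\infty(Q)}$,
\begin{equation}\label{moser}
\|Z^{\le2}F[u]\|_{L^2(Q)}\lesssim b_Q\,\mu(b_Q)\|\partial Z^{\le2}u\|_{L^2(Q)} .
\end{equation}

We use smooth cutoffs in $r$ to split $F[u]$ into three parts.

The first part is supported in $\{r\le2R\}$ and is placed in the $f_1$ component of $N^2$. By \eqref{moser} and $\mu(b_Q)\le\mu(1)$, it gives the sum in \eqref{tame}.

The second part is supported in $\{R\le r\le2T\}$ and is placed in the $f_2$ component. On $A_j$ we have $b_Q\le2^{-j}\delta$, so its norm is bounded by
\[
\sum_{R\le2^j\le2T}\delta\,\mu(2^{-j}\delta)\,\|Z^{\le2}u\|_{LE(r\ge R)}\lesssim\sigma\|u\|_{X^2_\nu(n)} .
\]

The third part is supported in $\{r\ge\max(R,T)\}$ and is placed in the $f_1$ component. There $b_Q\le\delta/T$, and there are at most $T$ time intervals. Its norm is thus $O(\delta)\|\partial Z^{\le2}u\|_{L^\infty L^2}$.

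This proves \eqref{tame}. The proof of \eqref{lip} is the same, with \eqref{moser} replaced by
\[
|F[u]-F[u']|\lesssim b\,\mu(b)\,|\partial(u-u')|,\qquad b=\max(|\partial u|,|\partial u'|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Solutions in the stated class have bounded gradient on bounded time intervals, so uniqueness follows from the energy estimate for the difference. For existence we may assume that $T$ is a finite integer, provided that the bounds do not depend on it. Rounding $T$ up changes the left side of \eqref{life} only by $O(\e)$. The solutions we construct have small gradient, so we may also cut off $F$ to $|z|\le1$.

\smallskip
{\bf Step 1: Reduction to a forward problem.} For small $\e$ the standard iteration gives a solution $u_{loc}$ for $0\le\tv\le1$, with
\[
\|\partial^{\le1}Z^{\le2}u_{loc}\|_{L^\infty L^2}\lesssim\e .
\]
Let $\zeta(\tv)$ vanish for $\tv\le1/4$ and equal $1$ for $\tv\ge1/2$. Define
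\[
f_0=-[\BK,\zeta]u_{loc}+\zeta F[u_{loc}]-F[\zeta u_{loc}] .
\]
This is supported in $1/4\le\tv\le1/2$, and $\|f_0\|_{N^2}\lesssim\e$. It suffices to construct a forward solution of
\begin{equation}\label{fwd}
-\BK u=F[u]+f_0 .
\end{equation}
Indeed, by uniqueness such a solution equals $\zeta u_{loc}$ for $\tv\le1$, and so it continues $u_{loc}$.

\smallskip
{\bf Step 2: The regularized equations.} Fix $\eta\in C_0^\infty((1/2,1))$ with $\int\eta=1$. For $\nu=2^L$ and a parameter $\vartheta\in[0,1]$, let $u^\nu$ be the forward solution of
\begin{equation}\label{reg}
-\BK u^\nu=\eta_\nu*(F[u^\nu]+\vartheta f_0).
\end{equation}
The right side at time $\tv$ involves only times earlier than $\tv-(2\nu)^{-1}$. Thus $u^\nu$ is obtained on $\{\tv\le T\}$ by solving finitely many linear equations in succession.

For fixed $\nu$ and $T$, this construction shows that $u^\nu$ is bounded in $X^2_\nu$ and is a Lipschitz function of $\vartheta$ in $X^0_\nu$. By \eqref{interp}, $\|u^\nu\|_Y$ is continuous in $\vartheta$. It vanishes at $\vartheta=0$.

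Fix a dyadic $\nu_1$ and a constant $K$ to be chosen below. We make the bootstrap assumption
\begin{equation}\label{boot}
\|u^\nu\|_Y\le K\e\qquad\text{for all }\nu\le\nu_1 ,
\end{equation}
and will improve $K$ to $K/2$. We use Lemma \ref{nonlin} with $\delta=K\e$. Take $C\ge K$ in \eqref{life}, and then $c$ small depending on $K$. This makes $\delta$ and $\sigma$ as small as we wish. None of the implicit constants below depend on $K$, $\nu_1$, $\vartheta$ or $T$.

\smallskip
{\bf Step 3: The high norm.} Let
\[
S_n=\e+\sum_{i\le n}b_i[u^\nu]\,e^2_i[u^\nu].
\]
Apply Theorem \ref{log} and \eqref{tame} to \eqref{reg}, and absorb the term containing $\sigma$. This gives
\[
\|u^\nu\|_{X^2_\nu(n)}+\|F[u^\nu]+\vartheta f_0\|_{N^2(n)}\le AS_n
\]
with a fixed constant $A$. By the definition of $X^2_\nu$, the hypotheses of Lemma \ref{gron} hold with $D=\e$ and $\|b\|_{\ell^2}\le K\e$. If $K\e$ is small enough that $8A^2K^2\e^2\le1/10$, we conclude that
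\begin{equation}\label{high}
\|u^\nu\|_{X^2_\nu}+\|F[u^\nu]+\vartheta f_0\|_{N^2}\lesssim\nu^{\frac1{10}}\e .
\end{equation}
The first claim of Lemma \ref{gron} also gives
\begin{equation}\label{crude}
\|\partial Z^{\le2}u^\nu\|_{L^\infty L^2(\tv\le n)}\lesssim2^n\e ,
\end{equation}
uniformly in $\nu$.

\smallskip
{\bf Step 4: The differences.} Let $2\nu\le\nu_1$ and $v=u^{2\nu}-u^\nu$. Define $\tilde\eta\in C_0^\infty((0,1))$ by $\tilde\eta'(s)=2\eta(2s)-\eta(s)$. Then $\eta_{2\nu}-\eta_\nu=\nu^{-1}\partial_\tv\tilde\eta_\nu$, and so
\[
-\BK v=\eta_{2\nu}*\bigl(F[u^{2\nu}]-F[u^\nu]\bigr)+\nu^{-1}\tilde\eta_\nu*\partial_\tv\bigl(F[u^\nu]+\vartheta f_0\bigr).
\]
Apply Theorem \ref{log} with $k=0$ to each of the two terms; the norms $X^0_\nu$ and $X^0_{2\nu}$ are uniformly equivalent. Using \eqref{lip} for the first term and \eqref{high} for the second, we get
\[
\|v\|_{X^0_\nu(n)}\lesssim\nu^{-\frac9{10}}\e+\sum_{i\le n}\bigl(b_i[u^{2\nu}]+b_i[u^\nu]\bigr)e^0_i[v].
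\]
For $K\e$ small, Lemma \ref{gron} again costs at most a factor $4\nu^{1/10}$. Hence
\begin{equation}\label{low}
\|u^{2\nu}-u^\nu\|_{X^0_\nu}\lesssim\nu^{-\frac45}\e .
\end{equation}
By \eqref{interp}, \eqref{high} and \eqref{low},
\begin{equation}\label{ydiff}
\|u^{2\nu}-u^\nu\|_Y\lesssim L^{\frac12}\nu^{-\frac15+\frac3{40}}\e=L^{\frac12}\nu^{-\frac18}\e .
\end{equation}

\smallskip
{\bf Step 5: Conclusion.} For the first value $\nu=2$, the bounds \eqref{interp} and \eqref{high} give $\|u^\nu\|_Y\lesssim\e$. Summing \eqref{ydiff}, we obtain $\|u^\nu\|_Y\le C_1\e$ for all $\nu\le\nu_1$, where $C_1$ does not depend on $K$. We choose $K=2C_1$. By continuity in $\vartheta$, the assumption \eqref{boot} then holds for $\vartheta=1$ and every $\nu_1$.

We now take $\vartheta=1$. By the Poincar\'e inequality in $\{r\le2R\}$ we have $\|v\|_{LE}\lesssim L^{1/2}\|v\|_{X^0_\nu}$. Thus \eqref{low} and \eqref{ydiff} show that $u^\nu$ converges in the three norms of \eqref{bounds}, and that its limit $u$ satisfies \eqref{bounds}. Passing to the limit in \eqref{reg} shows that $u$ solves \eqref{fwd}. The bound on $\partial Z^{\le2}u$ on bounded time intervals follows from \eqref{crude}.

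Finally, the integral in \eqref{life} is at most $\int_0^{C\e}\mu(s)s^{-1}ds$. Under the Dini condition we can therefore take $T=\infty$ for all small $\e$.
\end{proof}

\section{The blow-up theorem}

In this section we prove Theorem \ref{blow}. We work in Boyer-Lindquist coordinates in the region $r>r_+$. Define $r^*$ by $dr^*=(r^2+a^2)\Delta^{-1}dr$, and set
\[
\varpi=\frac{(r^2+a^2)^2}\Delta-a^2\sin^2\theta\ge\rho^2 .
\]
By \eqref{box},
\begin{equation}\label{axi}
-\rho^2\BK=\varpi\,\partial_t^2-\partial_r\Delta\partial_r-\Delta_{\S^2}+\partial_\phi P_1,
\end{equation}
where $P_1$ is a combination of $\partial_t$ and $\partial_\phi$ with coefficients depending only on $r$. We first construct an axisymmetric test function.

\begin{lemma}\label{test}
For every $\gamma>0$ there is a smooth function $\Phi(r,\theta)>0$ on $(r_+,\infty)\times\S^2$ such that
\[
(\partial_r\Delta\partial_r+\Delta_{\S^2})\Phi=\gamma^2\varpi\Phi .
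\]
It satisfies $\Phi\lesssim(r-r_+)^{\gamma(r_+^2+a^2)/(r_+-r_-)}$ near $r_+$, and $\Phi\lesssim r^{-1}e^{\gamma r^*}$ near infinity.
\end{lemma}

\begin{proof}
Let $\Theta>0$ be the ground state of $-\Delta_{\S^2}-\gamma^2a^2\sin^2\theta$. It is axisymmetric because it is unique, and its eigenvalue $\Lambda$ is at least $-\gamma^2a^2$. We take $\Phi=\Theta(\theta)y(r)$, where
\[
(\Delta y')'=\Bigl(\gamma^2\frac{(r^2+a^2)^2}\Delta+\Lambda\Bigr)y .
\]
The point $r_+$ is a regular singular point, with exponents $\pm\gamma(r_+^2+a^2)/(r_+-r_-)$. Let $y$ be the solution with the positive exponent, normalized to be positive near $r_+$. The coefficient on the right is positive, so $y$ and $\Delta y'$ remain positive.

For large $r$, the function $\tilde y=(r^2+a^2)^{1/2}y$ solves $\partial_{r^*}^2\tilde y=(\gamma^2+O(r^{-2}))\tilde y$. Hence $\tilde y=O(e^{\gamma r^*})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
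Since $F$ is locally Lipschitz in $z$ and vanishes at $z=0$, the solution is supported in the causal future of the support of $\varphi$. Recall that $\tv\le t$, with equality for $r\ge4M$. Extending $u$ by zero to $\{\tv<0\le t\}$, we thus obtain a solution in $\{0\le t<T,\ r>r_+\}$ with the same data at $t=0$.

The functions
\[
t\pm\int\Delta^{-1}\sqrt{(r^2+a^2)^2-a^2\Delta}\,dr
\]
have causal gradients, and the integral equals $r^*+O(1)$. Hence $u$ is supported in $|r^*|\le t+C$.

On the set $|r^*|\le t+C$ define
\[
dm_t=e^{-\gamma t}\varpi\Phi\,dr\,d\omega,\qquad \xi=\rho^2/\varpi\in(0,1].
\]
Near the horizon $\xi^{-1}\approx\varpi\approx(r-r_+)^{-1}$. For large $r$ we have $\xi\approx1$ and $\varpi\Phi\lesssim re^{\gamma r^*}$. By Lemma \ref{test}, we can therefore fix $\gamma$ so large, depending on $p$, that
\begin{equation}\label{mass}
\int\xi^{-\frac1{p-1}}dm_t\le B(1+t)
\end{equation}
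for some constant $B$.

Now let
\[
G(t)=\int\varpi\,u\,\Phi\,dr\,d\omega,\qquad N(t)=\int\rho^2F[u]\,\Phi\,dr\,d\omega\ge0 .
\]
We integrate the equation against $\Phi$, using \eqref{axi}. The last term in \eqref{axi} drops out, and we obtain
\[
G''-\gamma^2G=N,\qquad G(0)=0,\qquad G'(0)=c_1\e,
\]
where $c_1>0$. Consequently
\[
G'(t)=c_1\e\cosh\gamma t+\int_0^t\cosh(\gamma(t-s))N(s)\,ds .
\]
Setting $H(t)=c_1\e+\int_0^te^{-\gamma s}N(s)\,ds$, we deduce that
\begin{equation}\label{H}
\int|\partial_tu|\,dm_t\ge\frac H2,\qquad H'\ge\int\xi\,|\partial_tu|^p\mu(|\partial_tu|)\,dm_t .
\end{equation}

Let $h=H/(4B(1+t))$. By \eqref{mass}, the set where $|\partial_tu|\le h\,\xi^{-1/(p-1)}$ contributes at most $H/4$ to the first integral in \eqref{H}. Its complement therefore contributes at least $H/4$. On the complement
\[
\xi|\partial_tu|^{p-1}\ge h^{p-1},\qquad\mu(|\partial_tu|)\ge\mu(h).
\]
Since $H\ge c_1\e$, it follows that
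\[
H'\ge\frac14Hh^{p-1}\mu(h)\gtrsim H^p(1+t)^{1-p}\mu\Bigl(\frac{c\e}{1+t}\Bigr),\qquad c=\frac{c_1}{4B} .
\]
Dividing by $H^p$ and integrating over $[0,T)$, we obtain
\[
\int_1^{T+1}s^{1-p}\mu\Bigl(\frac{c\e}s\Bigr)ds\lesssim H(0)^{1-p}\lesssim\e^{1-p},
\]
which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides, Arch. Rational Mech. Anal. 127 (1994).

\bibitem{BGH} N. Burq, C. Guillarmou and A. Hassell, Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics, Geom. Funct. Anal. 20 (2010).

\bibitem{CP} W. Chen and A. Palmieri, On the threshold nature of the Dini continuity for a Glassey derivative-type nonlinearity in a critical semilinear wave equation, preprint.

\bibitem{CL} F. Colombini and N. Lerner, Hyperbolic operators with non-Lipschitz coefficients, Duke Math. J. 77 (1995).

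\bibitem{DHRT1} M. Dafermos, G. Holzegel, I. Rodnianski and M. Taylor, Quasilinear wave equations on asymptotically flat spacetimes with applications to Kerr black holes, arXiv:2212.14093.

\bibitem{DHRT2} M. Dafermos, G. Holzegel, I. Rodnianski and M. Taylor, Quasilinear wave equations on Kerr black holes in the full subextremal range $|a|<M$, arXiv:2410.03639.

\bibitem{DRSR} M. Dafermos, I. Rodnianski and Y. Shlapentokh-Rothman, Decay for solutions of the wave equation on Kerr exterior spacetimes III: The full subextremal case $|a|<M$, Ann. of Math. 183 (2016).

\bibitem{Dy} S. Dyatlov, Asymptotics of linear waves and resonances with applications to black holes, Comm. Math. Phys. 335 (2015).

\bibitem{HT} K. Hidano and K. Tsutaya, Global existence and asymptotic behavior of solutions for nonlinear wave equations, Indiana Univ. Math. J. 44 (1995).

\bibitem{HWY} K. Hidano, C. Wang and K. Yokoyama, The Glassey conjecture with radially symmetric data, J. Math. Pures Appl. 98 (2012).

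\bibitem{H} P. Hintz, (Non-)Linear waves on asymptotically flat spacetimes. II: trapping, bound states, nonlinear applications, arXiv:2606.28008.

\bibitem{HK} G. Holzegel and C. Kauffman, The wave equation on subextremal Kerr spacetimes with small non-decaying first order terms, arXiv:2302.06387.

\bibitem{J} F. John, Blow-up for quasilinear wave equations in three space dimensions, Comm. Pure Appl. Math. 34 (1981).

\bibitem{JK} F. John and S. Klainerman, Almost global existence to nonlinear wave equations in three space dimensions, Comm. Pure Appl. Math. 37 (1984).

\bibitem{KSS} M. Keel, H. Smith and C. Sogge, Almost global existence for some semilinear wave equations, J. Anal. Math. 87 (2002).

\bibitem{LZ} N.-A. Lai and Y. Zhou, Blow-up and lifespan estimate to a nonlinear wave equation in Schwarzschild spacetime, arXiv:2212.09046.

\bibitem{LMSTW} H. Lindblad, J. Metcalfe, C. Sogge, M. Tohaneanu and C. Wang, The Strauss conjecture on Kerr black hole backgrounds, Math. Ann. 359 (2014).

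\bibitem{LW} M. Liu and C. Wang, Blow-up for semilinear wave equations on Kerr black hole backgrounds, arXiv:2212.14302.

\bibitem{Luk} J. Luk, The null condition and global existence for nonlinear wave equations on slowly rotating Kerr spacetimes, J. Eur. Math. Soc. 15 (2013).

\bibitem{MaS} S. Ma and J. Szeftel, Energy-Morawetz estimates for the wave equation in perturbations of Kerr, arXiv:2410.02341.

\bibitem{MMTT} J. Marzuola, J. Metcalfe, D. Tataru and M. Tohaneanu, Strichartz estimates on Schwarzschild black hole backgrounds, Comm. Math. Phys. 293 (2010).

\bibitem{MeS} J. Metcalfe and C. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods, SIAM J. Math. Anal. 38 (2006).

\bibitem{MT1} J. Metcalfe and D. Tataru, Decay estimates for variable coefficient wave equations in exterior domains, in Advances in Phase Space Analysis of Partial Differential Equations, Birkh\"auser, 2009.

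\bibitem{MT2} J. Metcalfe and D. Tataru, Global parametrices and dispersive estimates for variable coefficient wave equations, Math. Ann. 353 (2012).

\bibitem{Sh} K. Shao, Criteria of the existence of global solutions to semilinear wave equations with first-order derivatives on exterior domains, arXiv:2412.05544.

\bibitem{Si} T. Sideris, Global behavior of solutions to nonlinear wave equations in three dimensions, Comm. Partial Differential Equations 8 (1983).

\bibitem{To} M. Tohaneanu, Strichartz estimates on Kerr black hole backgrounds, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{Tz} N. Tzvetkov, Existence of global solutions to nonlinear massless Dirac system and wave equation with small data, Tsukuba J. Math. 22 (1998).

\bibitem{W1} C. Wang, The Glassey conjecture on asymptotically flat manifolds, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{W2} C. Wang, The Glassey conjecture for nontrapping obstacles, J. Differential Equations 259 (2015).

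\bibitem{WZ} J. Wunsch and M. Zworski, Resolvent estimates for normally hyperbolic trapped sets, Ann. Henri Poincar\'e 12 (2011).

\bibitem{Zh} Y. Zhou, Blow up of solutions to the Cauchy problem for nonlinear wave equations, Chinese Ann. Math. Ser. B 22 (2001).

\bibitem{ZH} Y. Zhou and W. Han, Blow-up of solutions to semilinear wave equations with variable coefficients and boundary, J. Math. Anal. Appl. 374 (2011).

\end{thebibliography}

\end{document}
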